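\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Prym}{Prym}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\subjclass[2020]{14T20, 14C17, 14H40, 15A75}

\begin{document}

\title[Tropical Fourier--Mukai and Poincar\'e formulas]{A short proof of the tropical Fourier--Mukai and generalized Poincar\'e formulas}
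\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Ghosh and Shokrieh for the Fourier--Mukai transform of the powers of a line bundle on a real torus with integral structure. After integration against the exponential of an arbitrary $(1,1)$-class, the formula becomes the matrix identity $\det(EBE-E)=\det(EB-\one)\det E$. The same elementary lemma on exponentials yields their generalized Poincar\'e formula directly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The Fourier--Mukai transform \cite{Muk} carries cycle classes on an abelian variety to cycle classes on its dual. Beauville determined its effect on the powers of a symmetric ample line bundle. From this he obtained a version of Poincar\'e's formula valid on every polarized abelian variety (\cite[Proposition~5 and Corollaire~2]{Bea}; see also \cite[\S16.5]{BL}).

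In tropical geometry, the Poincar\'e formula for Jacobians is due to Gross and Shokrieh \cite{GSJ}. Ghosh and Shokrieh \cite{GhS} then introduced a Poincar\'e bundle $\mathcal P$ on $X\times\hX$, where $X$ is a $g$-dimensional real torus with integral structure and $\hX$ is its dual. They proved the analogues of both of Beauville's results for the transform
\[
F\colon H^{\bullet,\bullet}(X)_\bQ\to H^{\bullet,\bullet}(\hX)_\bQ\,,\qquad
F(\alpha)=p_{2*}\bigl(e^{c_1(\mathcal P)}\cdot p_1^*\alpha\bigr)\,.
\]

\subsection{Our contribution}
We simplify the proofs of these results, keeping the lettering of \cite{GhS}. The first is preparatory.

\begin{maintheorem}[=Proposition~\ref{prop:iso}]\label{A}
For all $p,q$, the transform $F$ restricts to an isomorphism $H^{p,q}(X)\to H^{g-q,g-p}(\hX)$ of integral cohomology groups.
\end{maintheorem}

The main theorem is the following. Here $\phi_\sL\colon X\to\hX$ is the homomorphism $x\mapsto t_x^*\sL\otimes\sL^{-1}$.

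\begin{maintheorem}[=Theorem~\ref{thm:main}]\label{B}
Let $\sL$ be any line bundle on $X$, and put $E=c_1(\sL)$. Then $\phi_{\sL*}(e^{-E})=(\det E)\,F(e^E)$. In particular, if $\sL$ is nondegenerate and $0\le p\le g$, then in $H^{g-p,g-p}(\hX)$ we have
\[
F\left(\frac{E^p}{p!}\right)=\frac{(-1)^{g-p}}{\det E}\,\phi_{\sL*}\left(\frac{E^{g-p}}{(g-p)!}\right).
\]
\end{maintheorem}

The idea is to test the two sides against exponentials. On any torus, $\int e^B=\det B$ for every $(1,1)$-class $B$, and the classes $e^B$ span $\bigoplus_pH^{p,p}$. For $B\in H^{1,1}(\hX)$, the projection formula gives
\[
\int_{\hX}F(e^E)\,e^B=\det\begin{pmatrix}E&-\one\\-\one&B\end{pmatrix},
\qquad
\int_{\hX}\phi_{\sL*}(e^{-E})\,e^B=\det(EBE-E)\,.
\]
The first determinant is $\det(EB-\one)$, and the second is $\det E$ times the first.

The generalized Poincar\'e formula is deduced from Theorem~\ref{B} in \cite{GhS}. We read it off from the expansion of $e^E$, without using the dual torus. Write $[D]^{\cdot p}$ for the homology class of the $p$-fold self-intersection of a divisor $D$, and $\star$ for the Pontryagin product.

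\begin{maintheorem}[=Corollary~\ref{cor:poincare}]\label{C}
Let $D$ be an ample Cartier divisor on $X$. Put $d=h^0(X,\sL(D))$ and $c_{[D]}=[D]^{\cdot(g-1)}/(d\,(g-1)!)$. Then, for $0\le p\le g$,
\[
\frac{[D]^{\cdot p}}{p!}=d\,\frac{c_{[D]}^{\star(g-p)}}{(g-p)!}\qquad\text{in }H_{g-p,g-p}(X)\,.
\]
\end{maintheorem}

The only earlier proof of the tropical formula in Theorem~\ref{B} that we know is the one in \cite{GhS}. It finds the sign with which $F$ acts on each monomial, expands both sides in minors of $E$, and matches them using Jacobi's identity and two applications of the Cauchy--Binet formula. Putting $E$ in Smith normal form would remove the minors, but one would still evaluate $F$ and $\phi_{\sL*}$ on monomials, with signs. One could also adapt Beauville's argument. That requires a formula for $(\mathrm{id}\times\phi_\sL)^*\mathcal P$, base change, a shear of $X\times X$, the relation $\phi_{\sL*}\phi_\sL^*=(\det E)^2$, and the equality $\int e^E=\det E$. Of these five steps we keep only the last, for arbitrary $(1,1)$-classes. Neither side of Theorem~\ref{B} is computed, and $E$ is neither inverted nor diagonalized.

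The testing argument is our contribution; its ingredients are classical. The equality $\int e^B=\det B$ is Berezin's fermionic Gaussian integral (\cite{Ber}, \cite[Appendix~A]{CSS}), and is also familiar in the algebra of double forms (see \cite{Lab}). Our proof of Theorem~\ref{A} is the expansion of the kernel in \cite{GhS}, with the signs left undetermined. Our proof of Theorem~\ref{C} follows the computation made for Jacobians in \cite[\S9]{GSJ}, with a rational dual basis in place of an integral one. From \cite{GhS} we assume only definitions.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the standard facts we use and proves the lemma on exponentials. Section~\ref{sec:FM} identifies $c_1(\mathcal P)$ and proves Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:main}. Section~\ref{sec:cons} recovers the geometric Riemann--Roch theorem and the Poincar\'e--Prym formula.

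\subsection*{Notations and conventions}
\begin{itemize}
\item[(i)] A star denotes a dual lattice, space or basis. A subscript $\bQ$ or $\bR$ denotes extension of scalars. The identity matrix is $\one$.
\item[(ii)] We take $g\ge1$ and put $[g]=\{1,\dots,g\}$. For $I=\{i_1<\dots<i_k\}\subseteq[g]$ we write $v_I=v_{i_1}\wedge\dots\wedge v_{i_k}$ and $I^o=[g]\setminus I$.
\item[(iii)] The (co)homology groups of tori are torsion-free, and we view them inside their rational versions.
\end{itemize}

\section{Preliminaries on real tori with integral structures}\label{sec:prelim}

Let $N$ be a lattice of rank $g$, let $V=N_\bR$, and let $\Lambda\subset V$ be another lattice of rank $g$. We consider $X=V/\Lambda$ with the integral structure given by $N$. Fix bases $(\lambda_i)$ of $\Lambda$ and $(\eta_j)$ of $N$ that define the \emph{same orientation} of $V$.

\subsection{Tropical (co)homology}
We use the following description from \cite[\S\S3 and 6]{GSJ}; see \cite{GSH} for the general theory. There are identifications, functorial for homomorphisms of tori,
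\[
H_{p,q}(X)=\bigwedge\nolimits^{q}\Lambda\otimes\bigwedge\nolimits^{p}N\,,\qquad
H^{p,q}(X)=\bigwedge\nolimits^{q}\Lambda^*\otimes\bigwedge\nolimits^{p}N^*\,.
\]
The Pontryagin and cup products are the exterior product in each tensor factor, with no additional sign. The cap product is the interior product in each factor. In particular,
\[
R(X)\coloneqq\bigoplus_pH^{p,p}(X)_\bQ
\]
is a commutative algebra generated by the classes $\lambda_i^*\otimes\eta_j^*$.

By the choice of orientations, the fundamental class is $\cyc[X]=\lambda_{[g]}\otimes\eta_{[g]}$. We write $\int_X$ for evaluation on it. The pairing $\int_X\alpha\beta$ on $R(X)$ is perfect, because it matches each basis monomial, up to sign, with the complementary one.

A homomorphism of tori $f\colon X\to Y$ has a pushforward on cohomology, defined through the Poincar\'e duality isomorphism $\alpha\mapsto\alpha\frown\cyc[X]$. It raises both degrees by $\dim Y-\dim X$ and satisfies the projection formula
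\begin{equation}\label{eq:proj}
\int_Yf_*\alpha\cdot\beta=\int_X\alpha\cdot f^*\beta\qquad(\alpha\in R(X),\ \beta\in R(Y))\,.
\end{equation}
For a product $X\times Y$ and classes $\alpha,\beta$ of any bidegrees, one has $p_{2*}(p_1^*\alpha\cdot p_2^*\beta)=\pm(\int_X\alpha)\,\beta$.

A class $B\in H^{1,1}(X)$ is the same as a bilinear form on $V$ that is integral on $\Lambda\times N$. We use the same letter for its matrix $B_{ij}=B(\lambda_i,\eta_j)$. The determinant $\det B$ does not depend on the choice of equally oriented bases.

\subsection{Line bundles}
Let $E\in H^{1,1}(X)$ be symmetric as a form on $V$, and let $l\in V^*$. The factor of automorphy
\begin{equation}\label{eq:aut}
a(\lambda,x)=l(\lambda)-E(\lambda,x)-\tfrac12E(\lambda,\lambda)
\end{equation}
defines a line bundle $\sL(E,l)$ with first Chern class $E$. The tropical Appell--Humbert theorem says that every line bundle is of this form, and that $\sL(E,l)\cong\sL(E',l')$ exactly when $E=E'$ and $l-l'\in N^*$ \cite[Proposition~7.1 and Theorem~7.2]{GSJ}. The bundle is \emph{nondegenerate} if $E$ is, and \emph{ample} if $E$ is positive definite.

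Two further facts serve only to translate our formulas into the language of divisors. First, if $D$ is a Cartier divisor and $E=c_1(\sL(D))$, then by \cite[Theorem~3.3]{GSJ}
\begin{equation}\label{eq:div}
[D]^{\cdot p}=E^p\frown\cyc[X]\,.
\end{equation}
Second, if $\sL$ is ample with Chern class $E$, then $h^0(X,\sL)$ is the order of the cokernel of $\Lambda\to N^*$, $\lambda\mapsto E(\lambda,-)$ \cite[Theorems~3 and~36]{Sum}. This order is $|\det E|$. Since $E$ is positive definite and the bases are equally oriented, $\det E>0$. Hence
\begin{equation}\label{eq:h0}
h^0(X,\sL)=\det E\,.
\end{equation}

\subsection{Exponentials of classes of bidegree (1,1)}

\begin{lemma}\label{lem:exp}
For $B\in H^{1,1}(X)$, symmetric or not, put $b_i=B(\lambda_i,-)\in N^*$.
\begin{itemize}
\item[(a)] $e^B=\sum_{I\subseteq[g]}\lambda_I^*\otimes b_I$. In particular, each $B^p/p!$ is integral.
\item[(b)] $\int_Xe^B=\det B$.
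\item[(c)] A class $\alpha\in R(X)$ is determined by the numbers $\int_X\alpha\,e^B$, as $B$ ranges over $H^{1,1}(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
The summands of $B=\sum_i\lambda_i^*\otimes b_i$ commute and have square zero. So $e^B=\prod_i(1+\lambda_i^*\otimes b_i)$, which is (a). The top term integrates to $\det(b_i(\eta_j))$, which is (b).

The $\bQ$-span of the $e^B$ is a subalgebra of $R(X)$, since $e^Be^{B'}=e^{B+B'}$. It contains the generators $\lambda_i^*\otimes\eta_j^*=e^{\lambda_i^*\otimes\eta_j^*}-e^0$, so it is all of $R(X)$. As the pairing is perfect, (c) follows.
\end{proof}

\section{The Poincar\'e bundle and the Fourier--Mukai transform}\label{sec:FM}

\subsection{The dual torus and the Poincar\'e bundle}
The dual torus is $\hX=V^*/N^*$, with integral structure $\Lambda^*$. The class of $f\in V^*$ represents the bundle $\sL(0,f)$. We write matrices of $(1,1)$-classes in the following pairs of equally oriented bases:
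\[
\begin{array}{c|c|c}
&\text{rows}&\text{columns}\\ \hline
X&(\lambda_i)&(\eta_j)\\
\hX&(\eta_i^*)&(\lambda_j^*)\\
X\times\hX&(\lambda_i),\text{ then }(\eta_i^*)&(\eta_j),\text{ then }(\lambda_j^*)
\end{array}
\]

Following \cite{GhS}, a \emph{Poincar\'e bundle} is a line bundle $\mathcal P$ on $X\times\hX$ that restricts to $L$ on $X\times\{L\}$ for each $L\in\hX$ and is trivial on $\{0\}\times\hX$.

\begin{lemma}\label{lem:P}
There is a unique Poincar\'e bundle up to isomorphism. Its Chern class has matrix
\[
P=\begin{pmatrix}0&-\one\\-\one&0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:aut}, a bundle $\sL(Q,l)$ on $X\times\hX$ restricts over the class of $f\in V^*$ to $\sL\bigl(Q|_V,(l-Q(-,f))|_V\bigr)$. So the first condition says that $Q|_V=0$ and $(l-Q(-,f))|_V-f\in N^*$ for all $f$. An affine function of $f$ with values in a lattice is constant. The condition is therefore equivalent to $Q|_V=0$, $l(N)\subseteq\bZ$, and $Q(x,f)=-f(x)$ for $x\in V$, $f\in V^*$. The second condition says that $Q|_{V^*}=0$ and $l(\Lambda^*)\subseteq\bZ$.

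These conditions determine one symmetric form $Q$, and its matrix is the integer matrix $P$. By the Appell--Humbert theorem, they hold exactly when $\sL(Q,l)\cong\sL(P,0)$.
\end{proof}

\subsection{The Fourier--Mukai transform}
Recall that $F(\alpha)=p_{2*}(e^P\cdot p_1^*\alpha)$.

\begin{proposition}\label{prop:iso}
$F$ restricts to an isomorphism $H^{p,q}(X)\to H^{g-q,g-p}(\hX)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:exp}(a), applied on $X\times\hX$, gives
\[
e^P=\sum_{I,J\subseteq[g]}\pm\,p_1^*(\lambda_I^*\otimes\eta_J^*)\cdot p_2^*(\eta_J\otimes\lambda_I)\,.
\]
When we multiply by a monomial from $X$ and integrate over $X$, only the complementary term survives. Thus $F(\lambda_I^*\otimes\eta_J^*)=\pm\,\eta_{J^o}\otimes\lambda_{I^o}$. Taking $|I|=q$ and $|J|=p$, we see that $F$ maps a $\bZ$-basis of $H^{p,q}(X)$ bijectively onto a $\bZ$-basis of $H^{g-q,g-p}(\hX)=\bigwedge^{g-p}N\otimes\bigwedge^{g-q}\Lambda$.
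\end{proof}

\section{The Fourier--Mukai and generalized Poincar\'e formulas}\label{sec:main}

\subsection{The transform of the powers of a line bundle}

\begin{theorem}\label{thm:main}
For every line bundle $\sL$ on $X$, with $E=c_1(\sL)$,
\begin{equation}\label{eq:main}
\phi_{\sL*}(e^{-E})=(\det E)\,F(e^E)\,.
\end{equation}
If $\sL$ is nondegenerate and $0\le p\le g$, then in $H^{g-p,g-p}(\hX)$ we have
\begin{equation}\label{eq:mainp}
F\left(\frac{E^p}{p!}\right)=\frac{(-1)^{g-p}}{\det E}\,\phi_{\sL*}\left(\frac{E^{g-p}}{(g-p)!}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $B\in H^{1,1}(\hX)$. By \eqref{eq:proj} and Lemma~\ref{lem:exp}(b) on $X\times\hX$,
\begin{equation}\label{eq:left}
\int_{\hX}F(e^E)\,e^B=\int_{X\times\hX}e^{p_1^*E+P+p_2^*B}
=\det\begin{pmatrix}E&-\one\\-\one&B\end{pmatrix}=\det(EB-\one)\,.
\end{equation}
For the last step, add $E$ times the second block row to the first and exchange the two block rows. The sign $(-1)^g$ of the exchange cancels $\det(-\one)$.

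Translation by $x$ changes \eqref{eq:aut} by $-E(\lambda,x)$, so $\phi_\sL$ lifts to the linear map $x\mapsto-E(-,x)$. As the form $E$ is symmetric, this map sends $\lambda_i$ to $-\sum_kE_{ik}\eta_k^*$ and $\eta_j$ to $-\sum_mE_{mj}\lambda_m^*$. Hence $\phi_\sL^*B$ has matrix $EBE$. By \eqref{eq:proj} and Lemma~\ref{lem:exp}(b) on $X$,
\begin{equation}\label{eq:right}
\int_{\hX}\phi_{\sL*}(e^{-E})\,e^B=\int_Xe^{\phi_\sL^*B-E}=\det(EBE-E)=\det(EB-\one)\det E\,.
\end{equation}

Both sides of \eqref{eq:main} lie in $R(\hX)$, so \eqref{eq:left}, \eqref{eq:right} and Lemma~\ref{lem:exp}(c) show that they are equal. Now take components of bidegree $(g-p,g-p)$. The map $\phi_{\sL*}$ preserves bidegrees, and $F(E^p/p!)\in H^{g-p,g-p}(\hX)$ by Lemma~\ref{lem:exp}(a) and Proposition~\ref{prop:iso}. Dividing by $\det E$ gives \eqref{eq:mainp}.
\end{proof}

\begin{remark}
It matters that $B$ ranges over all $(1,1)$-classes. Chern classes of line bundles are symmetric forms, so for $g\ge2$ their exponentials do not span $R(\hX)$.
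\end{remark}

\subsection{The generalized Poincar\'e formula}
Let $E\in H^{1,1}(X)$ be nondegenerate. Let $(\nu_j)$ be the basis of $N_\bQ$ with $E(\lambda_i,\nu_j)=\delta_{ij}$, and put
\[
c_E=\sum_i\lambda_i\otimes\nu_i\in H_{1,1}(X)_\bQ\,.
\]

\begin{theorem}\label{thm:poincare}
For $0\le p\le g$,
\[
\frac{E^p}{p!}\frown\cyc[X]=(\det E)\,\frac{c_E^{\star(g-p)}}{(g-p)!}\,.
\]
\end{theorem}

\begin{proof}
We have $E(\lambda_i,-)=\nu_i^*$. Hence $E^p/p!=\sum_{|I|=p}\lambda_I^*\otimes\nu_I^*$ by Lemma~\ref{lem:exp}(a). Also $\eta_j=\sum_iE_{ij}\nu_i$, so $\cyc[X]=(\det E)\,\lambda_{[g]}\otimes\nu_{[g]}$. Contracting $\lambda_{[g]}$ with $\lambda_I^*$ and $\nu_{[g]}$ with $\nu_I^*$ gives $\pm\lambda_{I^o}$ and $\pm\nu_{I^o}$, with the same sign. Therefore
\[
\frac{E^p}{p!}\frown\cyc[X]=(\det E)\sum_{|I|=p}\lambda_{I^o}\otimes\nu_{I^o}\,.
\]
The last sum is $c_E^{\star(g-p)}/(g-p)!$, because the summands of $c_E$ commute and have square zero under $\star$.
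\end{proof}

\begin{corollary}\label{cor:poincare}
Let $D$ be an ample Cartier divisor on $X$. Put $d=h^0(X,\sL(D))$ and $c_{[D]}=[D]^{\cdot(g-1)}/(d\,(g-1)!)$. Then, for $0\le p\le g$,
\[
\frac{[D]^{\cdot p}}{p!}=d\,\frac{c_{[D]}^{\star(g-p)}}{(g-p)!}\qquad\text{in }H_{g-p,g-p}(X)\,.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:poincare} to $E=c_1(\sL(D))$. By \eqref{eq:div} and \eqref{eq:h0}, it gives the stated formula with $c_E$ in place of $c_{[D]}$. The case $p=g-1$ says that $c_E=c_{[D]}$.
\end{proof}

\section{Some consequences}\label{sec:cons}

We finish with Theorems~D and~E of \cite{GhS}.

\subsection{Geometric Riemann--Roch}
This no longer depends on the Poincar\'e formula.

\begin{corollary}
If $\sL$ is an ample line bundle on $X$, then $h^0(X,\sL)=\int_Xc_1(\sL)^g/g!$.
\end{corollary}

\begin{proof}
Both sides equal $\det c_1(\sL)$, by \eqref{eq:h0} and Lemma~\ref{lem:exp}(b).
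\end{proof}

\subsection{The Poincar\'e--Prym formula}
Let $\widetilde\Gamma\to\Gamma$ be a double cover of tropical curves. Let $X=\Prym_c(\widetilde\Gamma/\Gamma)$ be its continuous Prym variety, of dimension $g_0\ge1$, with principal polarization $\zeta$ \cite[\S4]{RZ}. Write $[\zeta]^{\cdot p}=\zeta^p\frown\cyc[X]$. A base point determines the Abel--Prym map $\Psi\colon\widetilde\Gamma\to X$ and its $k$-fold version $\Psi^k(x_1,\dots,x_k)=\sum_i\Psi(x_i)$. R\"ohrle and Zakharov proved that
\begin{equation}\label{eq:RZ}
\Psi_*\cyc[\widetilde\Gamma]=\frac{2}{(g_0-1)!}\,[\zeta]^{\cdot(g_0-1)}
\end{equation}
and conjectured the formula below \cite[Theorem~4.25 and Conjecture~4.24]{RZ}. The deduction is that of \cite{GhS}.

\begin{corollary}
For $1\le k\le g_0$,
\[
\frac{\Psi^k_*\cyc[\widetilde\Gamma^k]}{k!}=\frac{2^k}{(g_0-k)!}\,[\zeta]^{\cdot(g_0-k)}\qquad\text{in }H_{k,k}(X)\,.
\]
\end{corollary}

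\begin{proof}
Since $\det\zeta=1$, Theorem~\ref{thm:poincare} turns \eqref{eq:RZ} into $\Psi_*\cyc[\widetilde\Gamma]=2c_\zeta$. The cycle class map respects cross products \cite[Theorem~3.3]{GSJ}, and $\star$ is the pushforward of the cross product under addition. So $\Psi^k_*\cyc[\widetilde\Gamma^k]=(2c_\zeta)^{\star k}$. Now apply Theorem~\ref{thm:poincare} with $p=g_0-k$.
\end{proof}

\end{document}
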